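\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\mb}{\overline{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}
\def\bibaut#1{{\sc #1}}

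\begin{document}

\title{On the rigidity of Hassett moduli stacks via the universal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14D15, 14D23}
\keywords{Weighted pointed curves, rigidity, universal curve, $\psi$-classes}

\begin{abstract}
Let $\Mb_{g,A}$ be Hassett's stack of genus $g$ curves with marked points of weights $A$. Fantechi and Massarenti proved that it is rigid, over every field if $g=0$ and in characteristic zero if $g\geq 1$. We give a short direct proof: the universal pointed curve extends over any first order deformation of the stack, and its classifying map trivializes the deformation. No factorization into blow-ups is used, and the rigidity of $\Mb_{g,n}$ is a special case rather than an input. We then recover the corresponding results for the coarse moduli space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
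\tableofcontents

\section*{Introduction}
In \cite{Ha} B. Hassett attached to a vector of weights $A=(a_1,\dots,a_n)$ a smooth proper stack $\Mb_{g,A}$ of pointed nodal curves, on which marked points of total weight at most one may coincide. When all the weights are one this is $\Mb_{g,n}$. The rigidity of $\Mb_{g,n}$ is due to P. Hacking \cite{Hac} in characteristic zero, and to B. Fantechi and A. Massarenti \cite{FM17} for $g=0$ in any characteristic. In \cite{FM18} the latter authors extended both results to arbitrary weights. The purpose of this paper is to give a simpler proof of their theorem, which is Theorem \ref{main} below.

\begin{theoremn}\label{T1}
Let $K$ be a field, of characteristic zero if $g\geq 1$ and arbitrary if $g=0$. For every admissible vector of weights $A$ the stack $\Mb_{g,A}$ is rigid over $K$.
\end{theoremn}

The proof in \cite{FM18} starts from the two rigidity theorems for $\Mb_{g,n}$. It factors the morphism $\Mb_{g,n}\to\Mb_{g,A}$ into blow-ups, computes the normal bundle of each center, and compares the deformations on the two sides of each blow-up.

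We replace all these steps with the universal property of $\Mb_{g,A}$. A first order deformation of $\Mb_{g,A}$ is trivial as soon as the universal curve $\pi:\cC\to\Mb_{g,A}$ and its sections extend over it. The obstructions lie in the cohomology of three kinds of line bundles: $H^1(N)$ for the nodes, $H^2(\omega_\pi^\vee)$ for the curve, and $H^1(\psi_i^\vee)$ for the sections. Now $N^\vee$ is a product of two $\psi$-classes, and $\omega_\pi$ is the $\psi$-class of an additional point of weight zero. So everything comes down to the cohomology of dual $\psi$-classes. For $g\geq 1$ we use, as \cite{Hac} and \cite{FM18} do, the positivity of $\psi$-classes on $\Mb_{g,n}$ and Kawamata--Viehweg vanishing. For $g=0$ their place is taken by the fact that $\cO_C(-x)$ has no cohomology on a curve of genus zero; Kapranov's construction of $\mb_{0,n}$ is not needed.

In Section \ref{Scoarse} we deduce the second result of \cite{FM18}, on the coarse moduli space $\mb_{g,A}$; see Proposition \ref{lt} and Theorem \ref{coarse}.

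\begin{theoremn}\label{T2}
Let $K$ be a field of characteristic zero and $A$ an admissible vector of $n$ weights. Every locally trivial first order deformation of $\mb_{g,A}$ is trivial if $g+n\geq 4$, and $\mb_{g,A}$ is rigid if $g+n>4$.
\end{theoremn}

Several ideas come from earlier work. Separating the contribution of the nodes from that of a line bundle on the universal curve is Hacking's strategy for $\Mb_{g,n}$. The exact sequence in Proposition \ref{psi} is a variant of the one in \cite[Proposition 2.3]{FM18}. Lemma \ref{pull} is well known; for $g=0$ it appears, with the point of weight zero, in \cite[Lemma 2.3]{CT}. The proof of Theorem \ref{T2} follows the outline of \cite[Section 5]{Hac} and \cite[Section 5]{FM17}, except that one argument on pole orders replaces the deformation theory of transversal $A_1$ and $\frac13(1,1)$ singularities.

\section{Preliminaries on weighted pointed curves}
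Throughout, either $g=0$ or $K$ has characteristic zero. All our assertions are vanishings of groups that commute with field extension, so we take $K$ algebraically closed.

A vector $A=(a_1,\dots,a_n)$ of rational numbers in $(0,1]$ is \emph{admissible} if $2g-2+\sum a_i>0$. A connected nodal curve $C$ of genus $g$ with smooth points $x_1,\dots,x_n$ is \emph{$A$-stable} if $\omega_C(\sum a_ix_i)$ is ample and coinciding points have total weight at most one. A family is $A$-stable if its geometric fibers are. By \cite[Theorem 2.1]{Ha} these families form a smooth proper Deligne--Mumford stack $\Mb_{g,A}$, which is a projective variety if $g=0$. We write $\pi:\cC\to\Mb_{g,A}$ for the universal curve, $s_i$ for its sections, and $\psi_i=s_i^*\omega_\pi$.

Call $I\subseteq\{1,\dots,n\}$ \emph{light} if $|I|\geq 2$ and $\sum_{i\in I}a_i\leq 1$. Contracting the rational tails whose set of markings is light gives representable birational morphisms of the moduli stacks and of their universal curves \cite[Theorem 4.1]{Ha}:
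$$\rho:\Mb_{g,n}\to\Mb_{g,A},\qquad c:\Mb_{g,n+1}\to\cC .$$
All four stacks are smooth; for $\cC$ see Section \ref{Sdef}.

\begin{Remark}\label{inj}
Pull-back by $f=\rho$ or $f=c$ is injective on the cohomology of line bundles. In characteristic zero $Rf_*\cO=\cO$, as smooth varieties have rational singularities. In positive characteristic $f$ is a morphism of varieties, and its Jacobian and trace give maps $\cO\to Rf_*\cO\to Rf_*\omega_f\to\cO$ whose composition is generically, hence everywhere, the identity. In both cases the projection formula gives the claim.
\end{Remark}

\subsection{Boundary divisors and $\psi$-classes}
We recall some standard facts on $\Mb_{g,n}$; see \cite{Kn} and \cite[Section 4]{Hac}. Curves having a rational tail with set of markings $I$ form a smooth divisor
$$D_I\cong\mb_{0,I\cup\{\bullet\}}\times\Mb_{g,I^c\cup\{\star\}},\qquad \cO(D_I)|_{D_I}=\psi_\bullet^\vee\boxtimes\psi_\star^\vee .$$
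The forgetful morphism $u:\Mb_{g,n+1}\to\Mb_{g,n}$ is the universal curve, its sections are the divisors $D_{\{i,n+1\}}$, and
\begin{equation}\label{forget}
\psi_i=u^*\psi_i(D_{\{i,n+1\}})\ \text{ for } i\leq n,\qquad \psi_{n+1}=\omega_u\Big(\sum_{i\leq n}D_{\{i,n+1\}}\Big).
\end{equation}
In genus zero, induction on the number of points then shows that $H^j(\mb_{0,n},\cO)=0$ for $j>0$, and that for $i\in I$
\begin{equation}\label{rel}
\psi_i\otimes\psi_\bullet=\cO\Big(\sum_{\{i\}\subsetneq J\subsetneq I}D_J\Big)\quad\text{on }\mb_{0,I\cup\{\bullet\}}.
\end{equation}
Finally, each $\psi_i$ is nef and big on $\Mb_{g,n}$ \cite[Theorem 0.4]{Ke}. In characteristic zero, Kawamata--Viehweg vanishing for stacks \cite[Theorem A.1]{Hac} therefore gives
\begin{equation}\label{KV}
H^j(\Mb_{g,n},\psi_i^\vee)=H^j(\Mb_{g,n},\psi_i^\vee\otimes\psi_k^\vee)=0\quad\text{for } j<3g-3+n .
\end{equation}

\begin{Definition}\label{defL}
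Let $A\in[0,1]^n$ satisfy $2g-2+\sum a_i>0$, zero weights being allowed here. On $\Mb_{g,n}$ we set
$$L_i(A)=\psi_i^\vee\Big(\sum_{I\text{ light},\ i\in I}D_I\Big).$$
\end{Definition}

\begin{Lemma}\label{pull}
For admissible $A$ we have $\rho^*\psi_i^\vee=L_i(A)$ and $c^*\omega_\pi^\vee=L_{n+1}(A,0)$. In particular $\rho^*\psi_i=\psi_i$ if $a_i=1$.
\end{Lemma}
\begin{proof}
The contraction $\Mb_{g,n+1}\to\rho^*\cC$ is an isomorphism outside the divisors $D_{I\cup\{n+1\}}$ with $I$ light. Over a germ of curve transversal to $D_I$ at a general point it blows down a $(-1)$-curve. Hence
$$c^*\omega_\pi^\vee=\omega_u^\vee\Big(\sum_{I\text{ light}}D_{I\cup\{n+1\}}\Big).$$
This is $L_{n+1}(A,0)$ by (\ref{forget}), and its restriction to the $i$-th section of $u$ is $L_i(A)$.
\end{proof}

\subsection{Deformations and nodes}\label{Sdef}
A normal variety or smooth Deligne--Mumford stack $X$ is \emph{rigid} if all its deformations over $K[\epsilon]$, $\epsilon^2=0$, are trivial, that is, if $\Ext^1(\Omega_X,\cO_X)=0$. The locally trivial deformations form the subgroup $H^1(X,T_X)$.

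\'Etale locally at a node, $\cC$ is given by $xy=t$, with $t$ part of a system of coordinates on $\Mb_{g,A}$; cf.\ \cite[Section 3.3]{Ha}. So $\cC$ is smooth, the nodes form a smooth substack $\cS\subset\cC$ of codimension two, and the cotangent complex of $\pi$ is the sheaf $\Omega_\pi$, of projective dimension at most one. Moreover
\begin{equation}\label{ext}
\mathcal{H}om(\Omega_\pi,\cO_\cC)=\omega_\pi^\vee,\qquad \mathcal{E}xt^1(\Omega_\pi,\cO_\cC)=N,
\end{equation}
where $N$ is the line bundle on $\cS$ whose fiber is the tensor product of the tangent lines to the two branches. Ordering the branches defines an \'etale double cover $\widetilde{\cS}\to\cS$. Normalizing the node, and giving weight one to its two preimages $\bullet$ and $\star$, identifies each component of $\widetilde{\cS}$ with a stack
\begin{equation}\label{comp}
\Mb_{h,(A_I,1)}\times\Mb_{g-h,(A_{I^c},1)}\qquad\text{or}\qquad\Mb_{g-1,(A,1,1)},
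\end{equation}
where $A_I=(a_i)_{i\in I}$. There $N$ becomes $\psi_\bullet^\vee\otimes\psi_\star^\vee$.

\section{On the rigidity of $\Mb_{g,A}$}
We first compute the cohomology of a dual $\psi$-class in the absence of weights.

\begin{Lemma}\label{base}
We have $H^j(\Mb_{g,n},\psi_i^\vee)=0$ for $j=1,2$.
\end{Lemma}
\begin{proof}
We may take $i=1$. Let $\mathbb{E}=u_*\omega_u$ be the Hodge bundle, of rank $g$. Since $D_{\{1,n+1\}}$ is a section of $u$, (\ref{forget}) gives
\begin{equation}\label{push}
u_*\psi_1^\vee=0,\qquad R^1u_*\psi_1^\vee=\psi_1^\vee\otimes R^1u_*\cO=\psi_1^\vee\otimes\mathbb{E}^\vee .
\end{equation}
This settles $g=0$, as then $\mathbb{E}=0$ and $\mb_{0,3}$ is a point. For $g\geq1$, (\ref{KV}) leaves only $\Mb_{1,1}$ and $\Mb_{1,2}$. Now $\Mb_{1,1}$ is the weighted projective stack $\mathbb{P}(4,6)$, with $\psi_1=\mathbb{E}=\cO(1)$. As $\cO(-1)$ and $\cO(-2)$ have no cohomology on it, both cases follow, the second through (\ref{push}).
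\end{proof}

Next we introduce the weights.

\begin{Proposition}\label{psi}
We have $H^j(\Mb_{g,A},\psi_i^\vee)=H^j(\cC,\omega_\pi^\vee)=0$ for $j=1,2$.
\end{Proposition}
\begin{proof}
By Remark \ref{inj} and Lemma \ref{pull} it suffices to show that every line bundle $L_i(A)$ of Definition \ref{defL} has $H^1=H^2=0$. Start from $\psi_i^\vee$, which has this property by Lemma \ref{base}, and add the divisors $D_I$ one at a time, in order of non-decreasing $|I|$. Let $L$ be the line bundle obtained just after adding $D_I$, and consider
$$0\to L(-D_I)\to L\to L|_{D_I}\to 0 .$$
Let $D_J$ be a divisor added earlier. The sets $I$ and $J$ both contain $i$, and if $g=0$ their union, of weight at most two, is not $\{1,\dots,n\}$. So $D_J$ meets $D_I$ only if $J\subsetneq I$, and then it cuts out the divisor $D_J$ of the first factor. Conversely every $J$ with $\{i\}\subsetneq J\subsetneq I$ is light, and has been added earlier. By (\ref{rel}),
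$$L|_{D_I}=(\psi_i^\vee\otimes\psi_\bullet^\vee)\Big(\sum_{\{i\}\subsetneq J\subsetneq I}D_J\Big)\boxtimes\psi_\star^\vee=\cO\boxtimes\psi_\star^\vee .$$
This has $H^1=H^2=0$ by the K\"unneth formula and Lemma \ref{base}. Hence the vanishing passes from $L(-D_I)$ to $L$.
\end{proof}

It remains to deal with the nodes.

\begin{Lemma}\label{nodes}
We have $H^1(\cS,N)=0$.
\end{Lemma}
\begin{proof}
Pull-back to $\widetilde{\cS}$ is injective on cohomology: in characteristic zero by the trace, and for $g=0$ because the markings distinguish the branches, so that the cover is trivial. On the products in (\ref{comp}), $H^1(N)=0$ by Proposition \ref{psi} and the K\"unneth formula. On $\Mb_{g-1,(A,1,1)}$, Remark \ref{inj} and Lemma \ref{pull} embed $H^1(N)$ in $H^1(\Mb_{g-1,n+2},\psi_\bullet^\vee\otimes\psi_\star^\vee)$. By (\ref{KV}) this is zero unless $\Mb_{g-1,n+2}$ is a curve, that is, unless $(g,n)=(1,2)$.

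In that case the component of $\cS$ is $[\mathbb{P}^1/S_2]$, with $S_2$ acting non-trivially, and $N$ has degree $-2$ on $\mathbb{P}^1$. At a fixed point the involution exchanges $x$ and $y$ in $xy=t$, so it acts trivially on $N$. Thus $N$ descends to $\cO(-1)$ on $\mathbb{P}^1/S_2\cong\mathbb{P}^1$, which has no cohomology.
\end{proof}

We can now prove Theorem \ref{T1}.

\begin{Theorem}\label{main}
The stack $\cX=\Mb_{g,A}$ is rigid.
\end{Theorem}
\begin{proof}
Let $\cX'$ be a deformation of $\cX$ over $K[\epsilon]$. The obstruction to extending $\pi$ to a flat morphism $\cC'\to\cX'$ lies in $\Ext^2(\Omega_\pi,\cO_\cC)$; see \cite[III.2.1]{Ill} or \cite{Ol}. By (\ref{ext}), the local-to-global spectral sequence gives an exact sequence
$$H^2(\cC,\omega_\pi^\vee)\to\Ext^2(\Omega_\pi,\cO_\cC)\to H^1(\cS,N).$$
The outer terms vanish by Proposition \ref{psi} and Lemma \ref{nodes}, so $\cC'$ exists.

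Since $\cC'\to\cX'$ is smooth along $s_i$, the local extensions of $s_i$ to $\cX'$ form a torsor under $\psi_i^\vee$. By Proposition \ref{psi} this torsor is trivial, so each $s_i$ extends globally.

The extended pointed family has the same geometric fibers as the universal one, so it is $A$-stable. It is classified by a morphism $\cX'\to\cX$ restricting to the identity on $\cX$. The induced map $\cX'\to\cX\times\Spec K[\epsilon]$ is a morphism of flat deformations of $\cX$, hence an isomorphism.
\end{proof}

\begin{Remark}
Besides rigidity, \cite[Theorem 2.5]{FM18} states that $H^j(\Mb_{g,A},\psi_i^\vee)=0$ for all $j>0$, although only $j=1$ is used there. For $g=0$ the proofs of Lemma \ref{base} and Proposition \ref{psi} work unchanged for all $j>0$. For $g\geq1$ some restriction on $j$ is necessary: iterating (\ref{push}) gives $H^{10}(\Mb_{1,10},\psi_1^\vee)=H^1(\mathbb{P}(4,6),\cO(-10))\neq0$.
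\end{Remark}

\section{On the rigidity of $\mb_{g,A}$}\label{Scoarse}
In this section we deduce Theorem \ref{T2}. For $g=0$ it is contained in Theorem \ref{T1}, so let $g\geq1$ and $g+n\geq 4$. Let $p:\cX=\Mb_{g,A}\to M=\mb_{g,A}$ be the coarse moduli map. A general smooth curve of genus $h$ with $m$ marked points has no non-trivial automorphisms if $h+m\geq3$. We also use two known facts on curves without weights. Elliptic tails are understood to be unmarked.
\begin{itemize}
\item[(a)] The only divisor in $\Mb_{g,n}$ with non-trivial generic automorphism group is that of curves with an elliptic tail, and the group is generated by the involution of the tail \cite[Section 2]{HM}, \cite[Lemma 5.3]{Hac}.
\item[(b)] If $g+n>4$, the general point of a codimension two component of $\Sing(\mb_{g,n})$ is a union of two smooth curves $C_1$, $C_2$ meeting at one node. The pointed curve $C_2$ is general. The curve $C_1$ is an elliptic tail with $j=0$ or $1728$, or an elliptic curve with one marked point differing from the node by $2$-torsion, or an unmarked curve of genus two attached at a Weierstrass point \cite[Proposition 5.7]{FM17}.
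\end{itemize}
Both carry over to $\cX$ and $M$. Indeed, $\rho$ is quasi-finite, hence an isomorphism, away from the loci where three marked points coincide. These are irreducible of codimension two. Their general point is a general curve with $n-2$ marked points, so it is a smooth point of $M$ when $g+n>4$.

\'Etale locally $M=V/G$, where the automorphism group $G$ of a curve acts linearly and faithfully on its deformation space $V$. The involution of each elliptic tail changes the sign of the parameter $t_i$ smoothing its node, and fixes the other coordinates. These involutions generate a normal subgroup $R\subseteq G$. The quotient $V/R$ is smooth, with $t_i^2$ replacing $t_i$ as a coordinate, and by (a) the group $G/R$ acts on it freely in codimension one. Therefore
\begin{equation}\label{TM}
T_M=(T_{V/R})^{G/R}.
\end{equation}

\begin{Proposition}\label{lt}
If $g+n\geq4$ then $H^1(M,T_M)=0$.
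\end{Proposition}
\begin{proof}
The $R$-invariant vector fields on $V$ are the vector fields on $V/R$ tangent to the coordinate hyperplanes defined by the $t_i^2$. Taking normal components along these hyperplanes, we get from (\ref{TM}) an exact sequence
$$0\to p_*T_\cX\to T_M\to\nu_*(N^{\otimes2})\to0,$$
where $\nu:\Mb_{1,1}\times\Mb_{g-1,(A,1)}\to M$ attaches an elliptic tail. The last term is absent if no $A$-stable curve has such a tail. The functors $p_*$ and $\nu_*$ are exact. Now $H^1(\cX,T_\cX)=0$ by Theorem \ref{main}, and $N^{\otimes2}=\cO(-2)\boxtimes\psi_\star^{-2}$ has no cohomology, because $\cO(-2)$ has none on $\mathbb{P}(4,6)$.
\end{proof}

To get rigidity we have to exclude sections of $\cT^1=\mathcal{E}xt^1(\Omega_M,\cO_M)$. As in \cite{Sch}, we use that for a normal variety $U$ and a closed subset $W$ of codimension at least two, the restriction map
\begin{equation}\label{res}
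\Ext^1(\Omega_U,\cO_U)\to\Ext^1(\Omega_{U\setminus W},\cO_{U\setminus W})
\end{equation}
is injective, since $\cO_U$ has depth at least two along $W$.

\begin{Lemma}\label{pole}
Let $U$ be a variety which, \'etale locally along $Z=\Sing(U)$, is $\mathbb{A}^d\times\mathbb{A}^2/H$, with $H\subset GL_2$ finite and acting freely outside the origin. Let $\cY\to U$ be the canonical smooth stack, with charts $[\mathbb{A}^{d+2}/H]$. Let $\cZ\subset\cY$ be the reduced preimage of $Z$, and $E$ its normal bundle. If
$$H^0(\cZ,\Sym^kE\otimes\det E\otimes E)=0\quad\text{for all }k\geq0,$$
then $H^0(U,\cT^1_U)=0$.
\end{Lemma}
\begin{proof}
Let $\iota$ be the inclusion of $U\setminus Z=\cY\setminus\cZ$ in $U$. By (\ref{res}), $\cT^1_U$ embeds in $R^1\iota_*T_{U\setminus Z}$, which is the direct image of the local cohomology sheaf $\mathcal{H}^2_\cZ(T_\cY)$. Take coordinates $z$ on $\mathbb{A}^d$ and $x,y$ on $\mathbb{A}^2$. Locally $\cT^1_U$ is pulled back from $\mathbb{A}^2/H$, so its sections become finite sums
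$$\sum_{a,b\geq1}x^{-a}y^{-b}\big(f_{ab}(z)\partial_x+g_{ab}(z)\partial_y\big),$$
with no component along $\mathbb{A}^d$. The condition $a+b\leq k+2$ means being annihilated by $\mathcal{I}_\cZ^{k+1}$. So it defines a global filtration of $\mathcal{H}^2_\cZ(T_\cY)$, with graded pieces $\Sym^kE\otimes\det E\otimes T_\cY|_\cZ$. A non-zero global section of $\cT^1_U$ has a non-zero leading term in one of these pieces. By the local expression, this term remains non-zero under the projection $T_\cY|_\cZ\to E$, contrary to the hypothesis.
\end{proof}

\begin{Theorem}\label{coarse}
If $g+n>4$ then $M$ is rigid.
\end{Theorem}
\begin{proof}
By Proposition \ref{lt} it suffices to show that every $\xi\in H^0(M,\cT^1)$ is zero. In a codimension two component of $\Sing(M)$, let $Z$ be the dense open subset where the automorphism group has minimal order. At a point of $Z$ the group $G$ fixes the preimage of $Z$ in $V$ pointwise. Hence $U=M_{\mathrm{reg}}\cup Z$ is open and has the local form required in Lemma \ref{pole}, with $H=G/R$.

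Take a general point $C_1\cup C_2$ of $Z$ as in (b). Say $C_2$ has genus $h$ and carries $m$ of the marked points; then $h+m\geq g+n-2\geq3$. Keep $C_1$ and the marked points fixed, and let the node run over all of $\Gamma=C_2$, passing to the $A$-stable limit when it meets a marked point. Since $C_2$ is general and $h+m\geq3$, every automorphism of a curve in this family preserves $C_1$ and is the identity on the rest. So the automorphism group is constant, and the complete curve $\Gamma$ maps to $\cZ$.

There are two directions normal to $\cZ$: deforming the pointed curve $C_1$, and smoothing the node. The first is constant along $\Gamma$. So $E|_\Gamma$ is an extension of $\psi^{-e}$ by $\cO_\Gamma$, where $\psi$ is the cotangent line at the node on the side of $C_2$, and $e=2$ if $C_1$ is an elliptic tail and $e=1$ otherwise. By Lemma \ref{pull} and (\ref{forget}), $\deg\psi=2h-2+m>0$. Thus $(\Sym^kE\otimes\det E\otimes E)|_\Gamma$ is filtered by line bundles of negative degree, and has no sections. The curves $\Gamma$ sweep out a dense subset of $\cZ$, so $\xi|_U=0$ by Lemma \ref{pole}.

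It follows that $\xi$ is supported on a closed subset $W$ of codimension at least three, and we conclude as in \cite{Fa}. By (\ref{TM}), $T_M$ is locally a direct summand of the finite direct image of a vector bundle on $V/R$, so it has depth at least three along $W$. For $U'\subset M$ open and affine, the restriction of $\xi$ to $U'\setminus W$ is a locally trivial deformation, so it lies in $H^1(U'\setminus W,T_M)=0$. By (\ref{res}), $\xi|_{U'}=0$.
\end{proof}

\end{document}
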